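# Independence atoms with one conditioning variable: completeness, complexity, and the limit of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel and Väänänen axiomatized implication between unconditional independence atoms $x\perp y$. We extend their completeness theorem to all premises with at most one conditioning variable and to arbitrary conclusions. Four rules suffice, and every underivable conclusion fails in a finite team. The implication problem is therefore decidable, and we show that it is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$. The bound of one conditioning variable is optimal: finite and unrestricted implication are undecidable already for atoms $x\perp y$ together with binary dependence atoms. They are also undecidable for unconditional atoms together with keys. This answers questions of Hannula, Kontinen and Link.

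## 1. Introduction

Let $V$ be a finite set of variables. A *team* $X$ is a set of assignments with domain $V$. Write $s\sim_C s'$ if $s$ and $s'$ agree on $C\subseteq V$. For possibly overlapping $A,B,C\subseteq V$, the team $X$ satisfies the *atom* $A\perp_C B$ if
$$\forall s,s'\in X\ \bigl(s\sim_C s'\ \Rightarrow\ \exists s''\in X\ (s''\sim_{A\cup C}s\ \text{ and }\ s''\sim_B s')\bigr).$$
In database theory these atoms are the embedded multivalued dependencies.

We call $|C|$ the *rank* of the atom, and omit $C$ when it is empty. The dependence atom ${=}(C,A)$ says that $C$ determines $A$, and is equivalent to $A\perp_C A$. A *key* is an atom ${=}(C,V)$.

For a finite set $\Sigma$ of atoms, $\Sigma\models\varphi$ means that every team satisfying $\Sigma$ satisfies $\varphi$. We write $\Sigma\models_{\rm fin}\varphi$ for the same statement about finite teams.

### Previous results

Grädel and Väänänen [GV, Theorem 4] proved that the symmetry and constancy rules are complete for atoms $x\perp y$ between single variables. They also raised the question of completeness for conditional atoms. The following is known.

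- Implication between arbitrary atoms of rank 0 is finitely axiomatizable and decidable in polynomial time [GPP, KLV]; see also [GaV].
- Hannula, Kontinen and Link [HKL2] extended this to rank-0 atoms together with unary dependence atoms, and showed that $\models$ and $\models_{\rm fin}$ coincide there. They also treat inclusion atoms, which we do not consider.
- Other decidable classes restrict the sides of the atoms. Either the independence atoms mention all of $V$ [BFH], or all atoms share one fixed side [SW].
- For arbitrary atoms, both $\models$ and $\models_{\rm fin}$ are undecidable (Herrmann [He]). There are complete calculi for $\models$ [NN, HK], but they give neither finite countermodels nor decision procedures.
- For dependence atoms together with rank-0 atoms, decidability of $\models$ and of $\models_{\rm fin}$ is listed as open in [HKL2, Table 1], even when the rank-0 atoms have the form $x\perp y$; see also [Hi]. For keys together with rank-0 atoms, [HKL1] asks whether $\models$ is finitely axiomatizable and whether $\models_{\rm fin}$ is undecidable.

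To my knowledge, neither decidability nor the existence of finite countermodels was known for rank 1, even for atoms $u\perp_z w$ in three single variables.

### New results

The four-rule calculus $\vdash$ is defined in Section 2.

**Theorem 1 (completeness).** Let $\Sigma$ be a finite set of atoms of rank at most 1, and let $\varphi$ be an atom of any rank. Then
$$\Sigma\vdash\varphi\iff\Sigma\models\varphi\iff\Sigma\models_{\rm fin}\varphi .$$

The class $\mathbf F_{\omega^\omega}$ consists of the problems solvable in time $F_{\omega^\omega}(p(n))$, where $F_\alpha$ is the fast-growing hierarchy and $p$ is multiply recursive. Its complete problems are decidable but not multiply recursive, and in particular not primitive recursive [S].

**Theorem 2 (complexity).** The implication problem of Theorem 1 is $\mathbf F_{\omega^\omega}$-complete. It remains hard when $\varphi$ is $x\perp y$ and each premise is $u\perp w$ or $u\perp_z w$, with distinct single variables.

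**Theorem 3 (optimality).** In each of the following classes of instances, the sets $\{(\Sigma,\varphi):\Sigma\models\varphi\}$ and $\{(\Sigma,\varphi):\Sigma\not\models_{\rm fin}\varphi\}$ are recursively inseparable. In particular, both $\models$ and $\models_{\rm fin}$ are undecidable.

- **(a)** The premises are atoms $u\perp v$ and dependence atoms ${=}(C,w)$ with $|C|\le2$. The conclusion is an atom $u\perp v$.
- **(b)** The premises are keys of size 3 and atoms $A\perp v$ with $|A|\le3$. The conclusion is an atom $A\perp v$ with $|A|\le 2$.

Failure in a finite team is recursively enumerable. So by (a), no effective calculus satisfies Theorem 1 with "rank at most 2" in place of "rank at most 1".

### Methods and credit

The use of Higman's lemma for decidability follows the theory of lossy channel systems [AJ]. Its use to obtain finite models is in the spirit of Blok and van Alten [BvA].

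Rank-1 atoms resemble linear existential rules over transitive relations, studied in [BBMR]. Feier, Gogacz and Murlak [FGM] give an Ackermann lower bound for query entailment under such rules. Like Section 5, their argument uses backward rewriting and an alternation device to make duplication harmless.

Theorem 3 uses the von Staudt–von Neumann method of encoding multiplication by incidences. This method also underlies [He] and the undecidability of probabilistic conditional independence [KY]; see also Li [L1, L2], who treats probabilistic independence together with functional dependence. Our proof uses only composition of relations, so it applies to finite and infinite teams alike.

## 2. The calculus

Fix $\Sigma$ as in Theorem 1, and let $\varphi=Y\perp_Z W$. If $Y$ or $W$ is empty, then $\varphi$ is valid and we declare it derivable. Assume from now on that both are nonempty.

Let $\Lambda=V\cup\{\bullet\}$, where $\bullet$ is a dummy variable on which all assignments agree. Every premise can then be written $A\perp_z B$ with $z\in\Lambda$. For such a premise put
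$$A^+=A\cup\{z,\bullet\},\qquad B^+=B\cup\{z,\bullet\}.$$

The set of *marks* is $L=L_0\cup L_1$, where $L_0=(Y\cup Z)\times\{0\}$ and $L_1=W\times\{1\}$. Put $m=|L|\ge2$.

A *diagram* is a finite tree, taken up to isomorphism, with edges labelled by elements of $\Lambda$ and with each mark placed on exactly one node. A node may carry several marks. We write $|T|$ for the number of edges of $T$, and $T/e$ for the result of contracting the edge $e$. The merged node inherits the marks of both ends.

A *realization* of $T$ in a team $X$ over $(s_0,s_1)$ is a map $f$ from nodes to $X$ such that:

- a node carrying a mark from $L_i$ is sent to $s_i$;
- $f(c)\sim_v f(d)$ for every edge $cd$ labelled $v$.

Say that $T$ *holds* in $X$ if it has a realization over every pair $s_0\sim_Z s_1$ of $X$.

Let $T_\varphi$ be the star with an unmarked centre and, for each mark $(v,i)$, an edge labelled $v$ to a leaf carrying that mark. By definition, $T_\varphi$ holds in $X$ exactly when $X$ satisfies $\varphi$.

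The rules are as follows.

- **(Ax)** Infer $T$ if every path from a mark in $L_0$ to a mark in $L_1$ contains an edge with label in $Z\cup\{\bullet\}$.
- **(Ref)** From $T/e$ infer $T$.
- **(Tr)** From $T$ infer $T/e$, if an end of $e$ is unmarked and has exactly two incident edges, both with the same label.
- **(Ind)** From $T$ infer $T/e$, if $e=cd$ has unmarked ends and, for some premise $A\perp_z B$, the label of $e$ is $z$, all edges at $c$ have labels in $A^+$, and all edges at $d$ have labels in $B^+$.

We write $\Sigma\vdash\varphi$ if $T_\varphi$ is derivable.

*Example.* To derive $x\perp yw$ from $x\perp y$ and $xy\perp w$, take a path $c_1c_2c_3$ of two $\bullet$-edges. Attach the three marked leaves to $c_1,c_2,c_3$ by edges labelled $x,y,w$ respectively. This diagram is an axiom. Contract $c_1c_2$ by (Ind) with the first premise, and then the other $\bullet$-edge with the second.

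**Lemma 4 (soundness).** Every derivable diagram holds in every team satisfying $\Sigma$.

*Proof.* For (Ax), remove the edges with labels in $Z\cup\{\bullet\}$. Send the components containing a mark from $L_0$ to $s_0$, and the others to $s_1$.

The rules (Ref) and (Tr) are sound because each $\sim_v$ is reflexive and transitive.

For (Ind), let $f$ realize $T$. Since $f(c)\sim_z f(d)$, the premise gives an assignment agreeing with $f(c)$ on $A^+$ and with $f(d)$ on $B^+$. Send the merged node to it. ∎

### The contraction order

Write $S\preceq T$ if $S$ is obtained from $T$ by contracting a set of edges. By (Ref), derivability is upward closed under $\preceq$.

Let $T^\circ$ be the smallest subtree of $T$ containing all marks. Then $T^\circ\preceq T$. Call $T$ *reduced* if $T=T^\circ$, that is, if every edge has marks on both sides. Contractions of reduced diagrams are reduced, and the nodes of a reduced diagram have degree at most $m$.

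**Lemma 5.** If $T$ is derivable, then $T^\circ$ has a derivation consisting of reduced diagrams.

*Proof.* Apply $^\circ$ to every line of a derivation. Axioms remain axioms. Every other step relates some diagram $U$ to $U/e$.

If $e$ is not in $U^\circ$, then $(U/e)^\circ=U^\circ$ and the step can be dropped. Otherwise $(U/e)^\circ=U^\circ/e$, and the side condition still holds in $U^\circ$. For (Tr), note that an unmarked node of $U^\circ$ is not a leaf, so it keeps both its edges. ∎

"Subword" always means scattered subword.

**Lemma 6.** Each reduced diagram $T$ can be assigned a word $\operatorname{code}(T)$ of length $|T|$ over $\Lambda\times2^L$, in such a way that $S\preceq T$ whenever $\operatorname{code}(S)$ is a subword of $\operatorname{code}(T)$.

*Proof.* Fix one mark, and root every diagram at the node carrying it. For an edge $e$, let $L(e)\neq\emptyset$ be the set of marks below $e$. A *listing* of $T$ lists the pairs $(\text{label of }e,\,L(e))$ in an order in which each edge precedes all edges below it.

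A listing determines the diagram. Indeed, incomparable edges have disjoint nonempty sets $L(e)$. So $e$ lies above $e'$ exactly when $e$ is listed earlier and $L(e)\supseteq L(e')$. A mark $\ell$ sits at the lower end of the last edge with $\ell\in L(e)$, or at the root if there is no such edge.

Deleting the letter of $e$ from a listing of $T$ gives a listing of $T/e$. So we may take any listing as $\operatorname{code}(T)$. ∎

**Corollary 7.** There is a number $N$, depending on $\Sigma$ and $\varphi$, such that a diagram $T$ is derivable if and only if some derivable $S\preceq T$ has $|S|\le N$.

*Proof.* By Lemma 5, the $\preceq$-minimal derivable diagrams are reduced. By Lemma 6, their codes are pairwise incomparable in the subword order. Higman's lemma [Hg] says that such a set of words over a finite alphabet is finite. ∎

## 3. Proof of Theorem 1

By Lemma 4, $\Sigma\vdash\varphi$ implies $\Sigma\models\varphi$, which implies $\Sigma\models_{\rm fin}\varphi$. It remains to construct a finite team that satisfies $\Sigma$, and that satisfies $\varphi$ only if $\Sigma\vdash\varphi$.

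### Terms

A *term* $t$ is a finite rooted tree with edges labelled in $\Lambda$, on which each mark of some subset $L(t)\subseteq L$ is placed once. It is *full* if $L(t)=L$. A full term is *derivable* if the diagram obtained by forgetting its root is derivable. We use the following notation.

- $\top$ is a single unmarked node.
- A mark $\ell$ also denotes a single node carrying just $\ell$.
- If $L(t)\cap L(u)=\emptyset$, then $t\wedge u$ is obtained by identifying the two roots.
- For $v\in\Lambda$, the term $vt$ has a new unmarked root, joined to the root of $t$ by an edge labelled $v$.

Define $t\sqsubseteq t'$ to mean that $L(t)=L(t')$ and, for every term $u$ with $L(u)=L\setminus L(t)$,
$$t\wedge u\text{ derivable}\ \Longrightarrow\ t'\wedge u\text{ derivable}.$$
This is a preorder. Taking $u=\top$ shows that the derivable full terms are upward closed under it.

For $D\subseteq\Lambda$, a *$D$-term* is a term whose root is unmarked and has only incident edges with labels in $D$. In particular, $\top$ is a $D$-term.

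**Lemma 8.**

1. The operations $\wedge$ and $t\mapsto vt$ are monotone for $\sqsubseteq$.
2. $t\sqsubseteq vt$ and $vvt\sqsubseteq vt$. Hence $u\sqsubseteq vt$ implies $vu\sqsubseteq vt$.
3. Let $A\perp_zB$ be a premise. Let $\alpha$ be an $A^+$-term and $\beta$ a $B^+$-term, with disjoint sets of marks. For $a\in A^+$ and $b\in B^+$,
$$a(\alpha\wedge z\beta)\sqsubseteq a(\alpha\wedge\beta),\qquad b(z\alpha\wedge\beta)\sqsubseteq b(\alpha\wedge\beta).$$
4. The equivalence relation induced by $\sqsubseteq$ has finitely many classes.

*Proof.* (1) The operation $\wedge$ is associative and commutative, and $(vt)\wedge u$ and $t\wedge(vu)$ have the same underlying diagram.

(2) Apply (Ref) and (Tr), respectively. The last statement follows from $vu\sqsubseteq vvt\sqsubseteq vt$.

(3) After attaching any $u$ at the root, (Ind) applies to the displayed $z$-edge.

(4) Let $K(t)$ be the set of terms with at most $N$ edges that are obtained from $t$ by contraction. There are finitely many possibilities for $K(t)$, and $K(t)$ determines $L(t)$. By Corollary 7 and (Ref), $t\wedge u$ is derivable exactly when $t_0\wedge u$ is derivable for some $t_0\in K(t)$. So terms with the same $K(t)$ are equivalent. ∎

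### Points

A *point* is a set $F$ of terms such that:

- **(P1)** $\top\in F$, and $F$ is closed under $\wedge$ wherever it is defined;
- **(P2)** $F$ is upward closed under $\sqsubseteq$;
- **(P3)** every full term in $F$ is derivable.

By Lemma 8(4), there are finitely many points. By Lemma 8(1), the upward closure of any set satisfying (P1) and (P3) is a point.

For $v\in\Lambda$ put $F(v)=\{t:vt\in F\}$. In this way each point gives a value to each variable.

**Lemma 9.** Let $A\perp_zB$ be a premise, and let $F,G$ be points with $F(z)=G(z)$. Then there is a point $H$ with $H(a)=F(a)$ for all $a\in A^+$ and $H(b)=G(b)$ for all $b\in B^+$.

*Proof.* Call $(\alpha,\beta)$ *admissible* if $\alpha\in F$ is an $A^+$-term, $\beta\in G$ is a $B^+$-term, and their sets of marks are disjoint. For such a pair, $z\beta\in G$ by Lemma 8(2). Since $F(z)=G(z)$, also $z\beta\in F$. Similarly $z\alpha\in G$. Therefore
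$$\alpha\wedge z\beta\in F,\qquad z\alpha\wedge\beta\in G.\tag{1}$$

The set of terms $\alpha\wedge\beta$ with $(\alpha,\beta)$ admissible satisfies (P1). It also satisfies (P3): if $\alpha\wedge\beta$ is full, then $\alpha\wedge z\beta$ is derivable by (1), and (Ind) yields $\alpha\wedge\beta$. So the upward closure $H$ of this set is a point.

Let $a\in A^+$. If $at\in F$, then $(at,\top)$ is admissible, so $at\in H$.

Conversely, let $at\in H$, say $\alpha\wedge\beta\sqsubseteq at$ with $(\alpha,\beta)$ admissible. By Lemma 8(2) and 8(3),
$$\alpha\wedge z\beta\ \sqsubseteq\ a(\alpha\wedge z\beta)\ \sqsubseteq\ a(\alpha\wedge\beta)\ \sqsubseteq\ at .$$
By (1) and (P2), $at\in F$. Thus $H(a)=F(a)$. The argument for $b\in B^+$ is symmetric. ∎

**Lemma 10.** There are points $F_0,F_1$ such that $\ell\in F_i$ for all $\ell\in L_i$, and $F_0(z)=F_1(z)$ for all $z\in Z\cup\{\bullet\}$.

*Proof.* A *colouring* of a term gives each node the colour 0 or 1, subject to two conditions. A node with a mark from $L_i$ has colour $i$. An edge whose ends have different colours has its label in $Z\cup\{\bullet\}$.

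Let $C_i$ be the set of terms that have a colouring in which the root has colour $i$. Then $C_i$ contains every $\ell\in L_i$ and satisfies (P1). It satisfies (P3) by (Ax). Let $F_i$ be its upward closure.

Let $z\in Z\cup\{\bullet\}$ and $zt\in F_i$. Choose $u\in C_i$ with $u\sqsubseteq zt$. Then $zu\in C_{1-i}$, and $zu\sqsubseteq zt$ by Lemma 8(2). So $zt\in F_{1-i}$. ∎

### The finite team

Let $X$ consist of the assignments $v\mapsto F(v)$, for $v\in V$, where $F$ ranges over the points with $F(\bullet)=F_0(\bullet)$. This team is finite.

It satisfies $\Sigma$ by Lemma 9. Indeed, for a premise of rank 0 the hypothesis $F(\bullet)=G(\bullet)$ holds automatically. For every premise, the witness $H$ satisfies $H(\bullet)=F_0(\bullet)$, because $\bullet\in A^+$.

Suppose that $X$ satisfies $\varphi$. The assignments of $F_0$ and $F_1$ lie in $X$ and agree on $Z$. So there is a point $F$ with $F(v)=F_i(v)$ for every mark $\ell=(v,i)$.

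For each such mark we have $\ell\in F_i$, hence $v\ell\in F_i$, hence $v\ell\in F$. By (P1), the conjunction of all these terms $v\ell$ lies in $F$. It is a full term whose diagram is $T_\varphi$. By (P3), $\Sigma\vdash\varphi$. This proves Theorem 1. ∎

## 4. The upper bound in Theorem 2

A sequence of words is *bad* if no word in it is a subword of a later one. We use the length function theorem of Schmitz and Schnoebelen [SS, Section 5] in the following form.

> A bad sequence $w_0,w_1,\dots$ over $k\ge2$ letters with $|w_i|<2^i n$ has length at most $F_{h,\omega^\omega}(kn)$.

Here $F_{h,\alpha}$ is the fast-growing hierarchy with base function $h(x)=x(2x+1)$. This change of base function does not change the class $\mathbf F_{\omega^\omega}$, and neither does an elementary overhead in running time [S, Section 4].

Write $T\to T'$ for an application of (Tr) or (Ind). By Lemma 5, $\Sigma\vdash\varphi$ holds exactly when there is a chain of reduced diagrams
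$$S_0\preceq T_0\to S_1\preceq T_1\to\cdots\to S_r\preceq T_\varphi$$
in which $S_0$ is an axiom. Take such a chain with $r$ minimal. We construct a chain of the same length with $S_i'\preceq S_i$ and
$$|S'_i|\le m^2+2mi.\tag{2}$$

For each pair of marks in $L_0\times L_1$, choose an edge of $S_0$ that lies between them and has its label in $Z\cup\{\bullet\}$. Contracting all other edges gives an axiom $S_0'$ with at most $m^2$ edges.

Suppose $S_i'$ has been constructed, with $i<r$. Write $S'_i=T_i/E$ and $S_{i+1}=T_i/e$. Let $E'$ consist of the edges in $E$ that are not incident with an end of $e$. Since degrees are at most $m$, we have $|E\setminus E'|\le2m$.

Put $T_i'=T_i/E'$. Then $S_i'\preceq T_i'$ and $|T_i'|\le|S_i'|+2m$. The ends of $e$ have the same marks and incident edges in $T'_i$ as in $T_i$. Hence
$$T_i'\to S'_{i+1}:=T'_i/e=S_{i+1}/E'\preceq S_{i+1},$$
which completes the construction.

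If $S'_i\preceq S'_j$ for some $i<j$, we could skip the steps between them, contradicting the minimality of $r$. By Lemma 6, the codes of $S'_0,\dots,S'_r$ therefore form a bad sequence over $|\Lambda|2^m$ letters. By (2), the $i$-th code has length less than $2^i(m^2+1)$. Thus
$$r\le R:=F_{h,\omega^\omega}\bigl(|\Lambda|\,2^m(m^2+1)\bigr).$$

It suffices to search all chains with at most $R$ steps whose diagrams have at most $m^2+2mR$ edges. This takes time elementary in $R$ and the input size. So the problem lies in $\mathbf F_{\omega^\omega}$. ∎

## 5. The lower bound in Theorem 2

### Implication as word rewriting

**Lemma 11.** Let $\Sigma$ consist of atoms $u\perp_zw$ with $u,w\in V$ and $z\in\Lambda$. Then $\Sigma\models x\perp y$ if and only if a word containing $\bullet$ can be reached from the word $xy$ by the following moves:

- delete a letter;
- duplicate a letter, replacing $v$ by $vv$;
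- for a premise $u\perp_zw$, insert $z$ between adjacent letters $u$ and $w$, occurring in either order.

*Proof.* There are two marks. So a reduced diagram is a path, which we read as a word starting from the mark in $L_0$. The diagram $T_\varphi$ is $xy$, and the axioms are the words containing $\bullet$.

The three moves are reverse applications of (Ref), (Tr) and (Ind). This proves "if".

For "only if", use Theorem 1 and Lemma 5 to obtain a derivation by words. Read it backwards until $\bullet$ first appears. Reverse applications of (Ref) and (Tr) are deletions and duplications. A reverse application of (Ind) to a $\bullet$-free word inserts $z$ between a letter in $\{u,z\}$ and a letter in $\{w,z\}$. This is either a duplication or an insertion as above. ∎

If all premises have rank 0, the reachable words before the first insertion have the form $x^ky^l$. So $x\perp y$ follows exactly when $\Sigma$ contains one of $x\perp y$, $y\perp x$, $x\perp x$, $y\perp y$. This is the theorem of Grädel and Väänänen.

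### Lossy channel systems

A *lossy channel system* has a finite set $Q$ of states, a finite alphabet $M$, and transitions $q\xrightarrow{!a}q'$ and $q\xrightarrow{?a}q'$ with $a\in M$. A configuration is a pair $(q,\sigma)$, where $\sigma$ is a word over $M$. There are three kinds of step:

- a write $(q,\sigma)\to(q',\sigma a)$, for $q\xrightarrow{!a}q'$;
- a read $(q,a\sigma)\to(q',\sigma)$, for $q\xrightarrow{?a}q'$;
- a loss, which replaces $\sigma$ by a subword.

Deciding whether a given state $q_f$ is reachable from $(q_0,\varepsilon)$ is $\mathbf F_{\omega^\omega}$-hard (Chambart and Schnoebelen [CS]; see also [S]).

We may assume that *along every path of transitions, two successive reads read different letters*. To arrange this, take a new letter $\#$. Using fresh intermediate states, replace each $!a$ by $!a\,!\#$ and each $?a$ by $?a\,?\#$. Reachability of $q_f$ is unchanged: in one direction put $\#$ after every letter, and in the other erase all occurrences of $\#$.

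Call a configuration *safe* if $q_f$ is not reachable from it. Then:

- **(S1)** Steps, including losses, preserve safety.
- **(S2)** If $(q,\sigma a\tau)$ is safe, so is $(q,\sigma aa\tau)$.
- **(S3)** If $(q,a\sigma)$ is safe and $q\xrightarrow{?a}q'$, then $(q',a\sigma)$ is safe.

The first property is immediate. For the others, note that an occurrence of a letter that is never read during a run can be removed from the start without changing the transitions taken.

In (S2), the two copies of $a$ cannot both be read, since these would be successive reads. In (S3), the first read of a run from $q'$ is not $?a$, so the leading $a$ is never read. Thus if $q_f$ is reachable from $(q',a\sigma)$, it is reachable from $(q',\sigma)$, and so from $(q,a\sigma)$.

### The reduction

We store the channel in two stacks. The variables are $x$, $y$, *left letters* $\langle q,a\rangle_i$ and *right letters* $[q,a]_i$. Here $q\in Q$ is the *state* of the letter, $a\in M\cup\{\varepsilon\}$ is its *content*, and $i\in\mathbb Z/2$ is its *index*.

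Let $\Sigma$ consist of all atoms $u\perp_zw$ given by the following table.

| name | $u$ | $z$ | $w$ | condition |
|---|---|---|---|---|
| init | $x$ | $[q_0,\varepsilon]_0$ | $y$ | |
| open | $x$ | $\langle r,\varepsilon\rangle_i$ | $[r,b]_i$ | |
| write | $\langle q,a\rangle_i$ | $\langle q',c\rangle_i$ | $[r,b]_i$ | $q\xrightarrow{!c}q'$ |
| read | $\langle q,a\rangle_i$ | $\langle q',\varepsilon\rangle_i$ | $[r,b]_i$ | $q\xrightarrow{?b}q'$ |
| turn | $\langle q,a\rangle_i$ | $[q,\varepsilon]_{i+1}$ | $y$ | |
| copy | $\langle q,a\rangle_i$ | $[r,a]_{i+1}$ | $[r,b]_{i+1}$ | |
| accept | $\langle q_f,a\rangle_i$ | $\bullet$ | $y$ | |

This set is computable in polynomial time. Atoms with $z\in\{u,w\}$ are valid, so they can be discarded at the end. Each remaining atom has distinct variables. The following lemma therefore completes the proof of Theorem 2.

**Lemma 12.** $\Sigma\models x\perp y$ if and only if $q_f$ is reachable from $(q_0,\varepsilon)$.

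*Proof.* We use Lemma 11. Consider words $x^k\lambda\rho\,y^l$ with $k,l\ge0$, where $\lambda$ consists of left letters with a common index, and $\rho$ of right letters with a common index.

If both $\lambda$ and $\rho$ are nonempty, the word is in *run mode* when the two indices are equal, and in *copy mode* otherwise. Write $\bar\lambda$ and $\bar\rho$ for the concatenated contents.

**Suppose that $q_f$ is reachable.** Say that a word $x\lambda\rho y$ in run mode *represents* $(q,\sigma)$ if the last letter of $\lambda$ has state $q$ and $\sigma$ is a subword of $\bar\rho\bar\lambda$.

Applying *init* and *open* to $xy$ gives a word representing $(q_0,\varepsilon)$. A loss needs no move, and a write is simulated by *write*.

Consider a read $(q,b\sigma)\to(q',\sigma)$. We first arrange that $b$ occurs in $\bar\rho$. If it does not, then $b\sigma$ is a subword of $\bar\lambda$, and we proceed as follows:

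1. Delete $\rho$ and apply *turn*.
2. Until $\lambda$ is empty, apply *copy* and then delete the last letter of $\lambda$.
3. Apply *open*.

The new $\bar\rho$ is the old $\bar\lambda$, and the new word still represents $(q,b\sigma)$.

Now delete the letters of $\rho$ that precede its first letter with content $b$, and apply *read*. The result represents $(q',\sigma)$.

When state $q_f$ is reached, delete $\rho$ and apply *accept*. This produces $\bullet$.

**Suppose that $(q_0,\varepsilon)$ is safe.** We show that every word reachable from $xy$ has the form $x^k\lambda\rho\,y^l$ above and satisfies two conditions.

- **(I1)** If a nonempty prefix $\lambda'$ of $\lambda$ ends in a letter with state $q$, then $(q,\overline{\lambda'})$ is safe. In run mode, $(q,\bar\rho\,\overline{\lambda'})$ is also safe.
- **(I2)** If a nonempty suffix $\rho'$ of $\rho$ begins with a letter with state $r$, then $(r,\overline{\rho'})$ is safe. In copy mode, $(r,\bar\lambda\,\overline{\rho'})$ is also safe.

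In each condition, the second assertion implies the first by (S1). Both conditions hold for $xy$. Deletions preserve them by (S1), and duplications by (S2).

In every premise, $u$ is $x$ or a left letter, and $w$ is $y$ or a right letter. So an insertion can occur only between $x^k\lambda$ and $\rho y^l$, with $u$ on the left. In each case below, only the prefix or suffix ending or beginning at the new letter imposes a new requirement. The symbols $\lambda,\rho$ refer to the word before the insertion.

- *init.* Both $\lambda$ and $\rho$ are empty, and $(q_0,\varepsilon)$ is safe by assumption.
- *open.* Here $\lambda$ is empty, and the word enters run mode. The configuration $(r,\bar\rho)$ is safe by (I2).
- *write.* The word stays in run mode. By (I1), $(q,\bar\rho\bar\lambda)$ is safe. So $(q',\bar\rho\bar\lambda c)$ is safe by (S1).
- *read.* The word stays in run mode. By (I1), $(q,\bar\rho\bar\lambda)$ is safe, and $\bar\rho$ begins with $b$. So $(q',\bar\rho\bar\lambda)$ is safe by (S3).
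- *turn.* Here $\rho$ is empty, and the word enters copy mode. The configuration $(q,\bar\lambda)$ is safe by (I1).
- *copy.* The word stays in copy mode. By (I2), $(r,\bar\lambda\bar\rho)$ is safe, and $\bar\lambda$ ends with $a$. So $(r,\bar\lambda a\bar\rho)$ is safe, trivially if $a=\varepsilon$ and by (S2) otherwise.
- *accept.* This move cannot occur, since (I1) would make a configuration with state $q_f$ safe.

Hence no reachable word contains $\bullet$. ∎

Theorem 2 has two consequences, already for the single-variable atoms used in the reduction.

First, the size of a smallest countermodel is not bounded by any multiply recursive function of the input size. Otherwise exhaustive search would decide implication in multiply recursive time.

Second, some auxiliary syntax, such as our diagrams, is unavoidable. Suppose a sound and complete calculus used only atoms over the variables of the instance, with rule instances recognizable in primitive recursive time. There are only $8^{|V|}$ such atoms. So closing $\Sigma$ under the rules would be a primitive recursive decision procedure, which is impossible.

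## 6. Proof of Theorem 3

We use Gurevich's theorem on the word problem [Gu, GL]. Consider implications from finitely many semigroup equations to one equation. The theorem says that those valid in all semigroups are recursively inseparable from those that fail in some finite semigroup.

We put such an implication into the following normal form:

- there is a finite set $\Gamma$ of generators with a distinguished element $e$;
- every hypothesis is a *relation* $gh=k$ with $g,h,k\in\Gamma$;
- the relations include $ge=g$ and $eg=g$ for all $g\in\Gamma$;
- the conclusion is $a=b$, with $a,b\in\Gamma$.

To obtain this form, introduce generators and defining relations for the prefixes of all words involved. Then add a new generator $e$ with its relations, and write each hypothesis $g=g'$ as $ge=g'$. Valid implications remain valid. A finite counterexample remains one after adjoining an identity element to interpret $e$.

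Take variables $x_1,x_2,x_3$, and a variable $g_{ij}$ for each $g\in\Gamma$ and each ordered pair of distinct $i,j\in\{1,2,3\}$. Below, $(i,j,l)$ ranges over all permutations of $(1,2,3)$. Consider these conditions on a team.

- **(U1)** $x_1\perp x_2$ and $x_1x_2\perp x_3$.
- **(U2)** ${=}(x_ix_j,\,g_{ij})$ and $g_{ij}\perp x_i$, for all $g\in\Gamma$.
- **(U3)** ${=}(g_{ij}h_{jl},\,k_{il})$ and ${=}(g_{ij}k_{il},\,h_{jl})$, for all relations $gh=k$.

**Lemma 13.** If the implication is valid in all semigroups, then (U1)–(U3) imply $a_{13}b_{13}\perp x_1$.

*Proof.* Let $X$ be a nonempty team satisfying (U1)–(U3), and let $D_i$ be the set of values of $x_i$. By (U1), every triple in $D_1\times D_2\times D_3$ occurs in $X$. By (U2), we may regard $g_{ij}$ as a function on $D_i\times D_j$. Define a relation $R^g_{ij}$ from $D_i^2$ to $D_j^2$ by
$$(c,c')\;R^g_{ij}\;(d,d')\iff g_{ij}(c,d)=g_{ij}(c',d').$$
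We compose relations from left to right, and claim that
$$R^g_{ij}R^h_{jl}=R^k_{il}\qquad\text{for every relation }gh=k.\tag{3}$$

Suppose $(c,c')\,R^g_{ij}\,(d,d')\,R^h_{jl}\,(f,f')$. Take assignments in which $(x_i,x_j,x_l)$ has the values $(c,d,f)$ and $(c',d',f')$. They agree on $g_{ij}$ and $h_{jl}$, hence on $k_{il}$ by (U3). So $(c,c')\,R^k_{il}\,(f,f')$.

Conversely, suppose $(c,c')\,R^k_{il}\,(f,f')$, and choose any $d\in D_j$. Since $g_{ij}\perp x_i$, there is $d'\in D_j$ with $g_{ij}(c',d')=g_{ij}(c,d)$. Assignments with values $(c,d,f)$ and $(c',d',f')$ then agree on $g_{ij}$ and $k_{il}$, hence on $h_{jl}$ by (U3). This proves (3).

Put $\hat g=R^g_{12}R^e_{21}$, a binary relation on $D_1^2$. For a relation $gh=k$, repeated use of (3) gives
$$\hat g\hat h=R^g_{12}R^e_{21}\,R^e_{13}R^h_{32}\,R^e_{21}
=R^g_{12}R^e_{23}R^h_{32}R^e_{21}
=R^g_{13}R^h_{32}R^e_{21}
=R^k_{12}R^e_{21}=\hat k .$$
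So the hypotheses of the implication hold in the semigroup of binary relations on $D_1^2$. Therefore $\hat a=\hat b$.

Also $\hat gR^e_{13}=R^g_{12}R^e_{23}=R^g_{13}$ for every $g$. Hence $R^a_{13}=R^b_{13}$, so $a_{13}$ determines $b_{13}$. Since $a_{13}\perp x_1$, we obtain $a_{13}b_{13}\perp x_1$. ∎

### The finite countermodel

Suppose the implication fails in a finite semigroup $S$, and identify the generators with their values in $S$. Let $H=\mathbb F_2[S]$ be the semigroup algebra. Let $X_S$ be the finite team in which $(x_1,x_2,x_3)$ ranges over $H^3$ and
$$g_{ij}=x_i\,g+x_j .$$
It has the following properties.

- **(M1)** For every relation $gh=k$, we have $k_{il}=g_{ij}\,h+h_{jl}$. This holds because the characteristic is 2.
- **(M2)** Each of the triples $(x_i,g_{ij},h_{jl})$ and $(x_i,g_{ij},k_{il})$ takes every value in $H^3$ exactly once.
- **(M3)** The sum $a_{13}+b_{13}=x_1(a+b)$ is a nonconstant function of $x_1$. Its value is $0$ at $x_1=0$, and $a+b\ne0$ at $x_1=e$.

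By its definition and by (M1) and (M2), $X_S$ satisfies (U1)–(U3).

### Part (a)

Add two variables $n$ and $t$. Let $\Sigma$ consist of (U2), (U3) and
$$x_1\perp x_2,\quad n\perp x_3,\quad {=}(n,x_1),\quad{=}(n,x_2),\quad{=}(a_{13}b_{13},\,t).$$
Let $\varphi$ be $t\perp x_1$. Note that $\Sigma$ implies (U1).

If the semigroup implication is valid, Lemma 13 gives $a_{13}b_{13}\perp x_1$. Since $a_{13}b_{13}$ determines $t$, we get $\Sigma\models\varphi$.

If it fails in a finite semigroup $S$, extend $X_S$ by $n=(x_1,x_2)$ and $t=a_{13}+b_{13}$. This finite team satisfies $\Sigma$, and it violates $\varphi$ by (M3).

### Part (b)

Use only the variables $x_i$ and $g_{ij}$. Let $\Sigma$ consist of:

- the key $\{x_1,x_2,x_3\}$, the atom $x_1\perp x_2$, and all atoms $x_ix_jg_{ij}\perp x_l$;
- for every relation $gh=k$, the keys $\{x_i,g_{ij},h_{jl}\}$ and $\{x_i,g_{ij},k_{il}\}$, and the atom $g_{ij}h_{jl}k_{il}\perp x_i$.

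Let $\varphi$ be $a_{13}b_{13}\perp x_1$.

Observe that if $C\cup\{v\}$ is a key and $(C\cup\{w\})\perp v$ holds, then ${=}(C,w)$ holds. Indeed, let $s\sim_Cs'$. Choose $s''$ agreeing with $s'$ on $C\cup\{w\}$ and with $s$ on $v$. The key forces $s''=s$, so $s(w)=s'(w)$.

This observation shows that $\Sigma$ implies all the dependence atoms in (U2) and (U3). The independence atoms in (U1) and (U2) are weakenings of members of $\Sigma$; for (U2), use the relation $ge=g$. So if the semigroup implication is valid, then $\Sigma\models\varphi$ by Lemma 13.

If it fails in a finite semigroup $S$, then $X_S$ satisfies $\Sigma$ by its definition, (M1) and (M2). It violates $\varphi$ by (M3).

In both parts, a recursive separation would therefore contradict Gurevich's theorem. This proves Theorem 3. ∎

A finite axiomatization that introduces no new variables yields a decision procedure. So Theorem 3 also shows that neither class has such an axiomatization, for unrestricted or for finite implication. This settles the questions from [HKL1] and [HKL2] recalled in the introduction.
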